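# Expansion for multimodal maps whose derivative has bounded variation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study continuous multimodal interval maps $f$ for which $\ln|Df|$ has bounded variation. We prove that the multipliers of periodic orbits tend to infinity with the period if and only if $f$ is not infinitely renormalizable. In general, the only obstructions to uniform expansion are nonrepelling periodic orbits and finitely many period doubling solenoids. This extends a theorem of Homburg from the Lipschitz class to the class of bounded variation and removes its hypothesis on renormalization. It also proves the conjecture of Galeeva, Martens and Tresser that a piecewise affine map without periodic attractors is eventually expanding.

## 1 Introduction

A theorem of Mañé [Man,1985] says that a smooth interval map with hyperbolic periodic orbits is expanding away from its critical points and its periodic attractors. Suppose now that the graph turns at corners, so that the derivative stays away from zero. One may ask whether recurrence of the turning points can still destroy expansion. Galeeva, Martens and Tresser [GalMarTre,1994] conjectured that for piecewise affine maps it cannot. In this paper we answer the question for all maps whose derivative has bounded variation.

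Let $I$ be a compact interval. We write $\mathfrak B$ for the class of absolutely continuous maps $f:I\to I$ that have finitely many turning points, are strictly monotone between them, and for which $\ln|Df|$ agrees almost everywhere with a function of bounded variation. Such maps have one-sided derivatives everywhere. Estimates on $|Df^n(x)|$ are meant for both of them, and hyperbolicity of a periodic orbit is understood one-sidedly (see section 2).

A *cycle of intervals* of period $q$ is a union of $q$ disjoint nondegenerate compact intervals that $f$ maps cyclically into each other. A *solenoid* is the intersection of a decreasing sequence of cycles whose periods tend to infinity. The map is *infinitely renormalizable* if it has a solenoid. We write $B_0$ for the union of the immediate basins of the periodic attractors.

Our main result is as follows.

**Theorem 1.1** *A map $f\in\mathfrak B$ has finitely many solenoids. They can be enclosed in disjoint cycles of intervals, one for each solenoid, whose union $W$ has the following properties. (Thus $W=\emptyset$ if $f$ is not infinitely renormalizable.)*

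1. *There is a sequence $K_n\to\infty$ such that $|Df^n(p)|\ge K_n$ for every periodic point $p\notin W$ of minimal period $n$.*

2. *The minimal periods that occur in a cycle of $W$ of period $q$ are exactly $q,2q,4q,\dots$. For periodic points $p\in W$ of minimal period $n$, $|Df^n(p)|\to1$ as $n\to\infty$.*

3. *Let $\mu$ be a nonatomic ergodic invariant probability measure. Then $\int\ln|Df|\,d\mu\ge0$, with equality if and only if the support of $\mu$ is a solenoid.*

4. *If the periodic orbits outside $W$ are hyperbolic, then finitely many of them are attractors, and there are $C>0$, $\lambda>1$ such that*
$$|Df^n(x)|\ge C\lambda^n\qquad\text{whenever } f^n(x)\notin W\cup B_0 .$$

Call $f$ *eventually expanding* if $\inf|Df^N|>1$ for some $N$.

**Corollary 1.2** *A map $f\in\mathfrak B$ is eventually expanding if and only if it is not infinitely renormalizable and all its periodic orbits are hyperbolic repelling. Such a map has an absolutely continuous invariant probability measure.*

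For piecewise affine maps we obtain a statement without any dynamical hypothesis.

**Corollary 1.3** *Let $f:I\to I$ be continuous and piecewise affine, with finitely many pieces and nonzero slopes. There are $C>0$, $\lambda>1$ and a forward invariant finite union $U$ of compact intervals, such that every orbit in $U$ converges to a periodic orbit and $|Df^n(x)|\ge C\lambda^n$ whenever $f^n(x)\notin U$. If $f$ has no periodic attractor and no interval of periodic points, then $f$ is eventually expanding.*

The last sentence is the conjecture of [GalMarTre,1994]. Intervals of periodic points have to be counted among the attractors there, as the tent map with slopes $\pm1$ shows.

The closest earlier result is due to Homburg [Hom,1996]. For maps that are not infinitely renormalizable, he proved items 1 and 4 under any one of three extra assumptions:

- $\ln|Df|$ is Lipschitz, also across the turning points;
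- $f$ is unimodal and $\ln|Df|$ is Lipschitz on each lap;
- $f$ is $C^1$ off a finite set and no turning point has a minimal Cantor set as its $\omega$-limit set.

This leaves out multimodal piecewise affine maps with a minimal Cantor limit set, and to our knowledge the conjecture has remained open. Martens and Tresser [MarTre,1994] showed that piecewise affine maps have no solenoids; see also [LopSno,1997]. Alsedà, Jiménez López and Snoha [AlsLopSno,1998] showed that all solenoids are period doubling if the derivative is piecewise Lipschitz. Item 2 extends this to $\mathfrak B$.

Theorem 1.1 is sharp in several respects. By item 2, the set $W$ cannot be omitted from item 1. The divergence of $K_n$ can be arbitrarily slow. Corollary 1.2 fails if bounded variation is replaced by piecewise Hölder continuity, and it fails for discontinuous maps.

We briefly describe the proof. The gaps of a finite set $A$ can be matched with the gaps of $f(A)$ so that each gap covers its partner. For periodic orbits this was found in [MarTre,1994] and [AlsLopSno,1998]. We measure the total length wasted by such a matching, on a logarithmic scale, and call it the defect of $A$. The defect of a periodic orbit is at most the logarithm of its multiplier plus a constant. So a sequence of periodic orbits with bounded multipliers accumulates on an invariant set whose gaps are permuted with finite total waste. Absence of wandering intervals makes every gap periodic under this permutation. The cycles of gaps can then be ordered so that removing them one at a time produces a period doubling cascade. The distortion estimate in this last step adapts the use of a shortest gap in the Expansion Lemma of [MarTre,1994]. In contrast to [Hom,1996], we need no information on the orbits of the turning points or on the measure of their limit sets.

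Section 2 fixes notation and recalls standard tools. Section 3 introduces the defect, and section 4 shows that limit sets of finite defect are solenoids. The results above are proved in section 5. Section 6 contains the examples showing sharpness.

## 2 Prerequisites

Fix $f\in\mathfrak B$ with $d$ turning points. Put $\varphi=\ln|Df|$ and choose $L$ with $|\varphi|\le\ln L$. Let $\nu$ be the total variation measure of the distributional derivative of $\varphi$ on the interior of $I$, and let $V$ be its total mass.

A *side* of $x$ is the germ at $x$ of an interval $(x-\varepsilon,x)$ or $(x,x+\varepsilon)$ contained in $I$. A side *lies in* a set if the set contains one of its representatives. The map $f$ sends sides to sides. Let $\varphi(\xi)$ be the limit of $\varphi$ along the side $\xi$. Then
$$|Df^n(\xi)|=\exp\sum_{i=0}^{n-1}\varphi(f^i(\xi))$$
is the modulus of the corresponding one-sided derivative.

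A periodic point of minimal period $n$ has at least one periodic side $\xi$, whose minimal period $m$ is $n$ or $2n$. We call $|Df^m(\xi)|$ the *multiplier* of $\xi$. A periodic orbit is *hyperbolic* if none of its periodic sides has multiplier $1$, and *hyperbolic repelling* if all these multipliers exceed $1$. It is a *periodic attractor* if its basin has nonempty interior. Its *immediate basin* is the union of the components of the basin that meet the orbit.

If $\xi,\eta$ lie in an interval $J$, then $|\varphi(\xi)-\varphi(\eta)|\le\nu(\operatorname{int}J)$. Summing along orbits gives the following bound, in which $f^n$ need not be monotone on $J$.

**Lemma 2.1** *For sides $\xi,\eta$ lying in an interval $J$,*
$$\big|\ln|Df^n(\xi)|-\ln|Df^n(\eta)|\big|\le\sum_{i=0}^{n-1}\nu(\operatorname{int}f^i(J)).$$
*In particular, if no point is interior to more than $r$ of the intervals $J,\dots,f^{n-1}(J)$, the distortion of $f^n$ on $J$ is at most $e^{rV}$.* ∎

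The only deep result used in the proof of theorem 1.1 is the absence of wandering intervals. It was proved in [MarMelStr,1992] for the class $NF^{1+bv}$; see also [MelStr,1993], chapter IV. That class contains $\mathfrak B$, the turning points being critical points of order one.

**Theorem 2.2** *Let $f\in\mathfrak B$. If the iterates of a nondegenerate interval are pairwise disjoint, then they converge to a periodic orbit.* ∎

**Lemma 2.3** *Let $O$ be a periodic orbit of minimal period $n$. Periodic orbits contained in a small enough neighborhood of $O$ have period at most $2n$. Suppose the orbit of $y$ converges to $O$ without landing on it. Then $O$ has a periodic side with multiplier at most $1$, and for some $i$ all points between $f^i(y)$ and $f^{i+2n}(y)$ are attracted to $O$.*

PROOF. Let $p\in O$ and $g=f^{2n}$. On the sides of $p$, the map $g$ acts as the square of a self-map of a set with at most two elements. So it fixes every side in its image. Consider a $g$-orbit that stays close to $p$ and avoids $p$. After one step it remains on a side of $p$ that $g$ preserves, and $g$ is increasing there. From then on the orbit is monotone. All assertions follow. ∎

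Let $\mathcal F$ be the set of points having a neighborhood in which every orbit converges to a periodic orbit, with periods bounded on that neighborhood.

**Lemma 2.4** *If no iterate of the open interval $J$ contains a turning point, then $J\subset\mathcal F$.*

PROOF. If the iterates are pairwise disjoint, apply theorem 2.2. Otherwise $f^a(J)$ meets $f^{a+b}(J)$ for some $a\geq 0$, $b\ge1$. Then $\bigcup_{j\ge0}f^{a+jb}(J)$ is an interval that $f^b$ maps monotonically into itself. Every $f^{2b}$-orbit in it converges. ∎

**Lemma 2.5** *If $M$ is a cycle of intervals of period $q$, then $|Df^q(\xi)|\le2^de^V$ for all sides $\xi$ lying in $M$. Every solenoid is a minimal Cantor set containing a turning point. It is the Hausdorff limit of periodic orbits $P_j$, of minimal periods $q_j\to\infty$, each having a side $\xi_j$ with $|Df^{q_j}(\xi_j)|\le2^de^V$.*

PROOF. Each turning point belongs to at most one component of $M$. So $f^q$ has at most $2^d$ laps on a component $J$, and $\int_J|Df^q|\le2^d|J|$. Lemma 2.1 gives the first claim.

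Let $S=\bigcap M_j$ be a solenoid, where $M_j$ has period $q_j$. It contains no periodic point, and the iterates of any of its components are pairwise disjoint. By theorem 2.2 these components are points. Hence the maximal length of a component of $M_j$ tends to zero, and $S$ is a minimal Cantor set. A fixed point of $f^{q_j}$ in $M_j$ provides the orbit $P_j$.

If $S$ contained no turning point, then $f^{q_j}$ would be monotone on the components of $M_j$ for some $j$. All minimal periods in $M_j$ would be at most $2q_j$, although $P_i\subset M_j$ for $i>j$. ∎

Distinct minimal sets are disjoint, so there are at most $d$ solenoids.

## 3 The defect of a finite set

The *gaps* of a compact set $K\subset I$ are the bounded components of $\mathbb R\setminus K$. For an interval $G$ put $\ell(G)=\int_G|Df|$. Then $\ell(G)\ge|f(G)|$, with equality if $f$ is monotone on $G$.

A *matching* for $K$ is a bijection $\sigma$ from the gaps of $K$ to the gaps of $f(K)$ such that $\sigma G\subset f(G)$ for all $G$. Put
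$$\delta(G)=\ln\frac{\ell(G)}{|\sigma G|}\ \ge 0 .$$
The *defect* of $\sigma$ is $\sum_G\delta(G)$.

For a finite set $A$, let $\Pi(A)$ be the product of the lengths of its gaps. If $f$ is injective on $A$, every matching for $A$ has the same defect, namely
$$\Delta(A)=\sum_{G}\ln\ell(G)-\ln\Pi(f(A)).$$

**Lemma 3.1** *Let $f$ be injective on the nonempty finite set $A$. Then $A$ has a matching. For any choice of a side $\xi_a$ of each $a\in A$,*
$$0\le\Delta(A)\le\sum_{a\in A}\varphi(\xi_a)+\ln\frac{\Pi(A)}{\Pi(f(A))}+V+\ln L.\tag{1}$$

PROOF. For a gap $G=(a,b)$ of $A$, let $[G]$ be the closed interval with endpoints $f(a)$ and $f(b)$. Take a family of $r$ gaps. Let $T$ be a component of the union of the corresponding intervals $[G]$, and suppose $s$ gaps contribute to $T$. These gaps have at least $s+1$ endpoints, so $T$ contains at least $s+1$ points of $f(A)$. It therefore contains at least $s$ gaps of $f(A)$, each lying in one of the intervals $[G]$.

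Summing over $T$, the $r$ gaps together cover at least $r$ gaps of $f(A)$. As $A$ and $f(A)$ have equally many gaps, Hall's marriage theorem gives a matching. In particular $\Delta(A)\ge0$.

For $G=(a,b)$ we have $\ln(\ell(G)/|G|)\le\varphi(\xi_b)+\nu((a,b])$. Sum this over the gaps. The intervals $(a,b]$ are disjoint, and the term $\varphi(\xi_a)$ for the leftmost point of $A$ is at least $-\ln L$. This gives (1). ∎

We say that a compact set has *finite defect* if it is the Hausdorff limit of finite sets $A_n$, on each of which $f$ is injective, with $\sup_n\Delta(A_n)<\infty$.

**Lemma 3.2** *If $K$ has finite defect, then $K$ has a matching with $\sum_G\delta(G)<\infty$, and no turning point is interior to $K$.*

PROOF. Let $A_n\to K$ with $\Delta(A_n)\le D$, and let $\sigma_n$ be a matching for $A_n$. For each gap $G$ of $A_n$,
$$e^{-D}L^{-1}|G|\le|\sigma_nG|\le L|G|.\tag{2}$$
Every gap $G$ of $K$ is the limit of gaps $G^{(n)}$ of $A_n$, uniquely determined for large $n$. Given $\varepsilon>0$, for large $n$ every gap of $A_n$ longer than $\varepsilon$ is of the form $G^{(n)}$ with $|G|>\varepsilon/2$. There are finitely many such $G$. The same holds for $f(A_n)\to f(K)$, where we write $H^{[n]}\to H$.

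By (2) and a diagonal argument, we may pass to a subsequence so that for each gap $G$ of $K$ there is a gap $\sigma G$ of $f(K)$ with
$$\sigma_nG^{(n)}=(\sigma G)^{[n]}\qquad\text{for large } n.$$
The map $\sigma$ is injective because each $\sigma_n$ is. It is surjective because, by (2), the gaps $\sigma_n^{-1}H^{[n]}$ have length bounded below, and so come from a finite set of gaps of $K$. Passing to the limit gives $\sigma G\subset f(G)$, and Fatou's lemma gives $\sum\delta(G)\le D$.

Suppose a turning point is interior to $K$. Choose a small interval $T\subset K$ around it whose endpoints have the same image, so that $\ell(T)=2|f(T)|$. Consider the gaps $G$ of $A_n$ contained in $T$. Their maximal length tends to zero, and they fill $T$ up to measure $o(1)$. Their partners are disjoint subsets of $f(T)$. Hence
$$|f(T)|-o(1)\le\sum_G\big(\ell(G)-|\sigma_nG|\big)\le\sum_G\ell(G)\ln\frac{\ell(G)}{|\sigma_nG|}\le D\max_G\ell(G)\to0,$$
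a contradiction. ∎

## 4 Limit sets of finite defect

Call a compact set $K$ *admissible* if it is infinite, $f(K)=K$, $K\cap\mathcal F=\emptyset$, and $K$ is not the union of two disjoint nonempty compact forward invariant sets. The next theorem is the core of the paper. Its proof uses two lemmas, which are given after it.

**Theorem 4.1** *An admissible set $K$ of finite defect is a solenoid. Moreover, every neighborhood of $K$ contains a cycle of intervals $M\supset K$, with endpoints in $K$, for which item 2 of theorem 1.1 holds.*

PROOF. Let $\sigma$ be the matching from lemma 3.2. Since $f(K)=K$, it permutes the gaps of $K$.

*The set $K$ is nowhere dense.* By lemma 3.2, an open interval in $K$ contains no turning point. Its image is therefore again an open interval in $K$. By induction and lemma 2.4 it lies in $\mathcal F$, which is excluded. As $K$ is infinite, it has infinitely many gaps.

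*Every gap is periodic under $\sigma$.* Otherwise there is a gap $G_0$ for which the gaps $G_i=\sigma^iG_0$, $i\ge0$, are distinct. Replacing $G_0$ by a later gap, we may assume that no $G_i$ contains a turning point and that $e^V\sum_i\delta(G_i)\le\frac12$. By lemma 4.2, the points $y$ with $f^i(y)\in G_i$ for all $i$ form an interval of length at least $|G_0|/2$. Its iterates are pairwise disjoint.

By theorem 2.2, the orbit of such a point $y$ converges to a periodic orbit, of period $n$ say. It does not land on that orbit, since the $G_i$ are distinct. By lemma 2.3, for some $i$ the open interval between $f^i(y)$ and $f^{i+2n}(y)$ lies in $\mathcal F$. Its endpoints are in different gaps, so it meets $K$. This is a contradiction.

*The set $K$ is a solenoid.* For a cycle $\gamma$ of $\sigma$, let $s(\gamma)$ be the length of its shortest gap and put $\delta(\gamma)=\sum_{G\in\gamma}\delta(G)$. Call $\gamma$ *good* if its gaps contain no turning point and
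$$\delta(\gamma)\le\tfrac14e^{-4V}.\tag{3}$$
Only finitely many cycles are not good. List all cycles as $\gamma_1,\gamma_2,\dots$ with $s(\gamma_j)$ nonincreasing, and choose $j_0$ so that $\gamma_j$ is good for $j>j_0$. Lemma 4.3 gives the following property.

(∗) If $G\in\gamma_j$ with $j>j_0$, then every gap in $f(G)$ other than $\sigma G$ belongs to a cycle $\gamma_i$ with $i>j$.

Let $M_j$ be the convex hull of $K$ with the gaps of $\gamma_1,\dots,\gamma_j$ removed, and let $q_j$ be its number of components. The endpoints of these components are in $K$. Also $q_j\to\infty$ and $\bigcap M_j=K$.

Let $j\ge j_0$, and let $G$ be a gap contained in $M_j$. Since $f$ is monotone on $G$, the interval $f(G)$ has its endpoints in $K$. So it is a union of gaps and points of $K$, and (∗) shows that $f(G)\subset M_j$. Thus $f(M_j)\subset M_j$.

Because $f(K)=K$, the induced map on the components of $M_j$ is onto, hence a permutation. By admissibility this permutation is cyclic. Some component is nondegenerate, and $f$ collapses no interval, so all are nondegenerate. Therefore $M_j$ is a cycle of intervals of period $q_j$, and $K$ is a solenoid.

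*The periods double.* Let $j\ge j_0$. Each component of $M_j$ contains $r=q_{j+1}/q_j\ge2$ components of $M_{j+1}$, and $f^{q_j}$ permutes these cyclically. Two consecutive ones are separated by a gap $G\in\gamma_{j+1}$. By (∗), $\sigma G$ is the only gap of $\gamma_1,\dots,\gamma_{j+1}$ in $f(G)$. So $f$ maps the two components adjacent to $G$ into the two components adjacent to $\sigma G$.

The permutation induced by $f^{q_j}$ therefore preserves adjacency, and is either the identity or the reversal. Since it is cyclic, $r=2$. In particular $\gamma_{j+1}$ consists of $q_j$ gaps.

*The periodic orbits.* Let $P\subset M_{j_0}$ be a periodic orbit. It is disjoint from $K$, and the sets $M_j$ are forward invariant. So $P\subset M_j\setminus M_{j+1}$ for some $j\ge j_0$. This set is the union of the gaps $G_i=\sigma^iG_0$, $0\le i<q_j$, of $\gamma_{j+1}$.

By (∗), $P$ visits these gaps in their cyclic order. Hence $P\cap G_0$ lies in the interval $G'$ of lemma 4.2, taken with $k=q_j$. As $f^{q_j}$ is monotone on $G'$, the minimal period of $P$ is $q_j$ or $2q_j$. Lemmas 2.1 and 4.2, together with (3), show that on $G'$
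$$\big|\ln|Df^{q_j}|\big|\le\nu\Big(\bigcup_iG_i\Big)+\ln\frac{|G_0|}{|G'|}\le\nu\Big(\bigcup_iG_i\Big)+2e^V\delta(\gamma_{j+1}).$$
The right hand side is summable over $j$, so it tends to zero. Finally, each $M_j$ contains an orbit of minimal period $q_j$. We may thus take $M=M_j$ for any large $j$. ∎

In the two lemmas below, $\sigma$ is a matching for a compact set $K$ with $f(K)=K$.

**Lemma 4.2** *Let $G_i=\sigma^iG_0$. Suppose $G_0,\dots,G_{k-1}$ are distinct and contain no turning point. Then*
$$G'=\{x:\ f^i(x)\in G_i\ \text{ for }0\le i\le k\}$$
*is an open interval that $f^k$ maps homeomorphically onto $G_k$, and*
$$|G_0\setminus G'|\le e^V|G_0|\sum_{i=0}^{k-1}\delta(G_i).$$

PROOF. Let $T_i$ be the set of points that follow $G_0,\dots,G_i$. By induction, $f^{i+1}$ maps $T_i$ homeomorphically onto $f(G_i)\supset G_{i+1}$ for $i<k$. The distortion is at most $e^V$, by lemma 2.1. The image of $T_i\setminus T_{i+1}$ is $f(G_i)\setminus G_{i+1}$, whose relative length in $f(G_i)$ is $1-e^{-\delta(G_i)}\le\delta(G_i)$. Hence $|T_i\setminus T_{i+1}|\le e^V\delta(G_i)|G_0|$. Now sum over $i$. ∎

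**Lemma 4.3** *Let $G$ belong to a good cycle $\gamma$, and let $H\ne\sigma G$ be a gap contained in $f(G)$. Then the $\sigma$-orbit of $H$ contains a gap of length at most $s(\gamma)/2$.*

PROOF. Write the gaps of $\gamma$ as $G_i=\sigma^iG_0$, with indices modulo the period $k$, where $G_0$ is the shortest. We claim that
$$|f^k(G_0)|\le\tfrac32|G_0|.\tag{4}$$
Let $G'$ be as in lemma 4.2. By (3), $|G_0\setminus G'|\le\frac14e^{-3V}|G_0|$, and so
$$|G_0\setminus G'|\le\tfrac13e^{-3V}|G'|.\tag{5}$$

Suppose (4) fails. By continuity there is an interval $T$ with $G'\subset T\subset G_0$ and $|f^k(T)|=\frac32|G_0|$. The interval $f^k(T)$ contains $G_0$, and it is too short to contain a second gap of $\gamma$.

For $0\le i<k$, the interval $f^i(T)$ meets $G_i$. It contains no $G_j\ne G_i$, since otherwise $f^k(T)$ would contain $G_{j+k-i}\ne G_0$. So if $y\in f^i(T)$, then $G_i$ either contains $y$, or is the nearest gap of $\gamma$ to the left of $y$, or is the nearest to the right. Thus no point lies in more than three of the intervals $f^i(T)$, $0\le i<k$.

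The mean of $|Df^k|$ on $G'$ is $|G_0|/|G'|$. By lemma 2.1, $|Df^k|\le e^{3V}|G_0|/|G'|$ on $T$. Using (5),
$$\tfrac12|G_0|=|f^k(T)\setminus G_0|\le e^{3V}\frac{|G_0|}{|G'|}\,|T\setminus G'|\le\tfrac13|G_0| .$$
This contradiction proves (4).

Now write $G=G_{i-1}$ with $1\le i\le k$. Then $H\subset f^i(G_0)$, and hence
$$\sigma^{k-i}H\subset f^{k-i}(H)\subset f^k(G_0).$$
Since $H\ne G_i$ and $\sigma$ is injective, $\sigma^{k-i}H$ is a gap different from $G_0$. As $f^k(G_0)$ also contains $G_0$, (4) gives $|\sigma^{k-i}H|\le|G_0|/2$. ∎

## 5 Proof of the main theorem

We apply theorem 4.1 first to limits of periodic orbits and then to supports of invariant measures. Uniform expansion will follow by compactness.

**Lemma 5.1** *Let $P_i$ be periodic orbits of minimal periods $n_i\to\infty$ that converge to $K$ in the Hausdorff metric. Suppose there are sides $\xi_i$ of points of $P_i$ for which $|Df^{n_i}(\xi_i)|$ is bounded. Then $K$ is admissible and has finite defect.*

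PROOF. Since $f(P_i)=P_i$, inequality (1) gives
$$\Delta(P_i)\le\ln|Df^{n_i}(\xi_i)|+V+\ln L .$$
So $K$ has finite defect. Clearly $f(K)=K$. Each point of $K$ is a limit of periodic points with unbounded minimal periods, so $K\cap\mathcal F=\emptyset$.

Suppose $K$ is the union of two disjoint nonempty compact forward invariant sets. They have disjoint neighborhoods $N_1,N_2$ with $f(N_1)\cap N_2=\emptyset$. For large $i$, the orbit $P_i$ lies in $N_1\cup N_2$ and meets both sets, which is impossible.

Finally, if $K$ were finite, it would now be a single periodic orbit. This contradicts lemma 2.3. ∎

PROOF OF THEOREM 1.1. By lemma 2.5 there are finitely many solenoids, and they are pairwise disjoint. By lemmas 2.5 and 5.1, theorem 4.1 applies to each of them. Choose the resulting cycles to be disjoint, and let $W$ be their union. Then item 2 holds. The endpoints of the components of $W$ belong to solenoids, so every periodic point in $W$ is interior to $W$.

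*Item 1.* If it fails, there are periodic orbits $P_i$ outside $W$ that satisfy the assumptions of lemma 5.1, after passing to a subsequence. Their limit is a solenoid by theorem 4.1. Being an infinite subset of $W$, it meets the interior of $W$. So $P_i$ meets $W$ for large $i$, a contradiction.

*Item 3.* Put $K=\operatorname{supp}\mu$ and $\chi=\int\varphi\,d\mu$. The integral is well defined because $\varphi$ has only countably many discontinuities. The set $K$ is infinite, $f(K)=K$, and $\mu$-almost every point of $K$ has $\omega$-limit set $K$. It follows that $K$ is admissible.

For almost every $x$ the orbit of $x$ is infinite, so $f$ is injective on $A_n(x)=\{x,\dots,f^{n-1}(x)\}$. Put $h_n(x)=\ln\Pi(A_n(x))$. Then (1) reads
$$h_n\circ f-h_n\le\sum_{i=0}^{n-1}\varphi\circ f^i+V+\ln L-\Delta(A_n(\cdot))\qquad\text{a.e.}$$
In particular $h_n\circ f-h_n$ is bounded above. By the ergodic theorem, its integral equals $\lim_{m\to\infty}(h_n(f^m(x))-h_n(x))/m$ for almost every $x$. By Poincaré recurrence this limit is $0$. Therefore
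$$0\le\int\Delta(A_n(x))\,d\mu(x)\le n\chi+V+\ln L\qquad\text{for all }n.$$

This shows $\chi\ge0$. If $\chi=0$, Fatou's lemma gives a point $x\in K$ with dense orbit in $K$ and $\liminf_n\Delta(A_n(x))<\infty$. Since $A_n(x)\to K$, the set $K$ has finite defect. By theorem 4.1 it is a solenoid. Conversely, if $K$ is a solenoid, lemma 2.5 gives $q\chi\le\ln(2^de^V)$ for arbitrarily large $q$. Hence $\chi=0$.

*Item 4.* By item 1, the periodic sides outside $W$ with multiplier at most $1$ have bounded periods.

For each $m$, the map $f^m$ has finitely many fixed points outside $W$. Otherwise these would accumulate along a side $\xi$ of a fixed point $p$ of $f^m$. Then $f^m(\xi)=\xi$ and $|Df^m(\xi)|=1$. The point $p$ is not interior to $W$, so $p\notin W$. This contradicts hyperbolicity.

Hence only finitely many periodic sides outside $W$ have multiplier at most $1$. By lemma 2.3, there are finitely many periodic attractors outside $W$. Each of these sides has multiplier less than $1$, and so lies in a compact interval contained in $B_0$. Let $U$ be the union of these intervals and $W$.

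The set $W\cup B_0$ is forward invariant and contains $U$. So if $f^n(x)\notin W\cup B_0$, the points $x,\dots,f^n(x)$ are all outside $U$. Proposition 5.2 below, whose proof uses only item 3, completes the argument. ∎

The following is a form of Mañé's theorem in which no neighborhood of the turning points is removed.

**Proposition 5.2** *Let $f\in\mathfrak B$, and let $U$ be a finite, possibly empty, union of nondegenerate compact intervals. Suppose $U$ contains all solenoids, and every periodic side with multiplier at most $1$ lies in $U$. Then there are $C>0$, $\lambda>1$ such that $|Df^n(\xi)|\ge C\lambda^n$ whenever none of the sides $\xi,\dots,f^{n-1}(\xi)$ lies in $U$.*

PROOF. We use the standard device of doubling points, as in [HofKel,1982]. Let $E$ be the countable set of points whose orbit contains a discontinuity of $\varphi$ or an endpoint of a component of $U$. Let $X$ be the set of sides, with the two sides of each point outside $E$ identified. In the order topology, $X$ is compact and metrizable.

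Since $f^{-1}(E)\subset E$, the map $f$ induces a continuous map on $X$. The function $\varphi$ is continuous on $X$. The sides lying in $U$ form an open and closed set $\hat U\subset X$.

Suppose the conclusion is false. Then there are orbit segments in $X\setminus\hat U$ whose lengths tend to infinity, and along which the averages of $\varphi$ have nonpositive upper limit. A weak limit of the empirical measures is invariant, gives no mass to $\hat U$, and gives $\varphi$ a nonpositive integral. Some ergodic component $\hat\mu$ has the same properties.

If $\hat\mu$ has an atom, it is carried by a periodic orbit in $X\setminus\hat U$. This yields a periodic side with multiplier at most $1$ that does not lie in $U$, contrary to assumption.

If $\hat\mu$ is nonatomic, its projection to $I$ is a nonatomic ergodic measure with nonpositive exponent. By item 3 of theorem 1.1, the projection is carried by a solenoid, hence by $U$. Only finitely many points of $X\setminus\hat U$ project into $U$. So $\hat\mu(\hat U)=1$, again a contradiction. ∎

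PROOF OF COROLLARY 1.2. If $f$ is eventually expanding, its periodic orbits are hyperbolic repelling, and lemma 2.5 excludes solenoids. The converse is proposition 5.2 with $U=\emptyset$. Since $1/|Df^N|$ has bounded variation and supremum less than $1$, the map $f^N$ has an absolutely continuous invariant probability measure [Ryc,1983]. Averaging its first $N$ images gives one for $f$. ∎

PROOF OF COROLLARY 1.3. By theorem C of [MarTre,1994], a continuous piecewise affine map with nonzero slopes has no solenoid. By item 1 of theorem 1.1, there is then an $m$ such that $g=f^m$ fixes every periodic side with multiplier at most $1$.

Consider the maximal compact intervals on which $g$ is affine. Let $U_0$ be the union of those on which $g$ has a fixed point and slope in $(0,1]$. Each of them is mapped into itself by $g$, and all $g$-orbits in it converge. Every periodic side with multiplier at most $1$ lies in $U_0$. Now apply proposition 5.2 to the forward invariant set $U=\bigcup_{i=0}^{m-1}f^i(U_0)$.

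If $f$ has no periodic attractor and no interval of periodic points, then $U$ is empty, and $f$ is eventually expanding. ∎

## 6 Sharpness

We first show that no rate can be prescribed in item 1 of theorem 1.1, even in the class treated in [Hom,1996].

**Proposition 6.1** *Let $a_n\to\infty$. There is a unimodal map $f$ without solenoids, with $\ln|Df|$ Lipschitz, that has periodic points $p$ of arbitrarily large minimal period $n$ with $|Df^n(p)|\le a_n$.*

PROOF. Take a $C^2$ function $g\ge0$ on $[0,\frac12]$ with $Dg\ge-\frac14$ and $g(\frac12)=\frac12$, whose zeros are $0$ and a sequence $z_j\downarrow0$. Take functions $b_j\ge0$ of $C^2$ norm at most $1$, with disjoint supports in $(0,\frac12)$ and $b_j(z_j)>0$. For $0<\varepsilon_j\le4^{-j}$ define
$$f(x)=f(1-x)=x+g(x)+\sum_j\varepsilon_jb_j(x),\qquad0\le x\le\tfrac12 .$$
Then $\ln|Df|$ is Lipschitz, and $V$ and $L$ are bounded independently of the $\varepsilon_j$. The turning point is mapped by $f^2$ to the fixed point $0$, so there is no solenoid.

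Let $J_0=[\frac12,1]$, and let $J_k$ be the preimage of $J_{k-1}$ under the left branch. These intervals cover $(0,1]$ and have disjoint interiors. The map $f^{k+1}$ sends $J_k$ monotonically onto $[0,1]$. So $J_k$ contains a point $p_k$ of minimal period $k+1$ with $|Df^{k+1}(p_k)|\le e^V/|J_k|$.

Fix $w_j\in(z_{j+1},z_j)$ and choose $k=k(j)$ with $w_j\in J_k$. Then
$$g(w_j)\le f(w_j)-w_j\le|J_k|+|J_{k-1}|\le(1+L)|J_k| .$$
Hence $|Df^{k+1}(p_k)|\le R_j$, for a number $R_j$ that does not depend on the parameters.

On the other hand, $f^i(w_j)\le f^i(z_j)\le z_j+\varepsilon_j(1+L+\dots+L^{i-1})$ as long as the right hand side is below $\frac12$. So $k(j)\to\infty$ as $\varepsilon_j\to0$, uniformly in the other parameters. Choose each $\varepsilon_j$ so small that $k(j)\ge j$ and $a_{k(j)+1}\ge R_j$. ∎

Next we show that bounded variation cannot be replaced by a Hölder condition.

**Proposition 6.2** *For each $\alpha\in(0,1)$ there is a continuous bimodal map, with $\ln|Df|$ $\alpha$-Hölder on each lap, that has no solenoid and only hyperbolic repelling periodic orbits, but is not eventually expanding.*

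PROOF. Denjoy's construction (see [KatHas,1995], section 12.2) gives a $C^{1+\alpha}$ circle diffeomorphism $g$ with irrational rotation number and a minimal Cantor set $\Lambda$. The gaps of $\Lambda$ are $J_n=g^n(J_0)$, $n\in\mathbb Z$, and $Dg\ge1$ on $J_n$ for $n<0$.

Let $I$ be the complement of $J_0$. Put $f=g$ on $I\setminus J_{-1}$, and extend $f$ affinely over $J_{-1}$. This gives a continuous bimodal map of $I$ with slope $-|I|/|J_{-1}|<-1$ on $J_{-1}$.

Every periodic orbit of $f$ meets $J_{-1}$, and is therefore contained in $\bigcup_{n<0}J_n$. So it is hyperbolic repelling. A solenoid must contain a turning point, since otherwise the return maps to its small cycles would be monotone. It would thus contain $\Lambda$, which is impossible because every iterate of $g$ is minimal on $\Lambda$. Finally, $f^n$ is injective on $J_1$ and $|f^n(J_1)|\to0$, so $f$ is not eventually expanding. ∎

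Continuity is needed as well. An irrational rotation, viewed as an interval map with one discontinuity, is piecewise affine with slope $1$ and has neither periodic orbits nor solenoids.

## References

[AlsLopSno,1998] Ll. Alsedà, V. Jiménez López, Ľ. Snoha, All solenoids of piecewise smooth maps are period doubling, *Fund. Math.* 157 (1998), 121–138.

[GalMarTre,1994] R. Galeeva, M. Martens, C. Tresser, Inducing, slopes, and conjugacy classes, arXiv:math/9403221.

[HofKel,1982] F. Hofbauer, G. Keller, Ergodic properties of invariant measures for piecewise monotonic transformations, *Math. Z.* 180 (1982), 119–140.

[Hom,1996] A. J. Homburg, Piecewise smooth interval maps with nonvanishing derivative, arXiv preprint, May 1996.

[KatHas,1995] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.

[LopSno,1997] V. Jiménez López, Ľ. Snoha, There are no piecewise linear maps of type $2^\infty$, *Trans. Amer. Math. Soc.* 349 (1997), 1377–1387.

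[Man,1985] R. Mañé, Hyperbolicity, sinks and measure in one dimensional dynamics, *Comm. Math. Phys.* 100 (1985), 495–524.

[MarMelStr,1992] M. Martens, W. de Melo, S. van Strien, Julia–Fatou–Sullivan theory for real one-dimensional dynamics, *Acta Math.* 168 (1992), 273–318.

[MarTre,1994] M. Martens, C. Tresser, Forcing of periodic orbits for interval maps and renormalization of piecewise affine maps, arXiv:math/9410223.

[MelStr,1993] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[Ryc,1983] M. Rychlik, Bounded variation and invariant measures, *Studia Math.* 76 (1983), 69–80.
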